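\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{On weakly generic types, almost periodicity, and $o$-minimality: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Pillay and Yao on weakly generic and almost periodic types in definably amenable $o$-minimal groups. Their counterexample $S^{1}\times(\R,+)^{2}$ is reduced to an application of the triangle inequality, valid in any expansion of a real closed field. Their positive results, global and local, are obtained by a single argument.
\end{abstract}

\section{Introduction and preliminaries}

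Let $G$ be a group definable in a structure $M$. Left translation makes the space $S_{G}(M)$ of complete types on $G$ into a $G(M)$-flow. In a stable theory this flow has just one minimal subflow, which consists of the generic types. In general there may be no generic types, and two classes can take their place: the {\em almost periodic} types, which are those lying in a minimal subflow, and the {\em weakly generic} types of Newelski and Petrykowski \cite{NP}. Newelski showed that the second class is the closure of the first, and asked for an $o$-minimal or $NIP$ example in which they differ (Problem 5.4 of \cite{Newelski}). Chernikov and Simon \cite{CS} raised the same question for definably amenable $NIP$ groups.

Pillay and Yao \cite{PY} found such an example, and also proved that certain smaller groups do not give one. The purpose of this paper is to give simpler proofs of their four theorems, which we number as they do.

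As in \cite{PY}, an $o$-minimal theory is understood to expand the theory of real closed fields. A definably amenable group $G$ in such a theory has a definable exact sequence
$$1\to H\to G\overset{\pi}{\to} C\to 1$$
with $H$ torsion-free and $C$ definably compact. The {\em global case} concerns types over a saturated model. The {\em local case} concerns an arbitrary model $M$ and its expansion $M^{ext}$ by all externally definable sets. The positive results come first.

\begin{Theorem}[Global case]\label{global}
Let $M$ be a saturated $o$-minimal structure and $G$ a definably amenable group defined over $M$. If $G=H$ or $\dim H\leq 1$, then a type in $S_{G}(M)$ is weakly generic exactly when it is almost periodic.
\end{Theorem}

\begin{Theorem}[Local case]\label{local}
Theorem \ref{global} remains true without the saturation of $M$, for $S_{G}(M^{ext})$ as well as for $S_{G}(M)$.
\end{Theorem}

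The answer to Newelski's question is the next theorem. It is stated in \cite{PY} for the real field and its saturated elementary extensions.

\begin{Theorem}\label{example}
Let $M$ be any expansion of a real closed field, and let $G=S^{1}\times(M,+)^{2}$. Then some weakly generic type in $S_{G}(M)$ is not almost periodic.
\end{Theorem}

The last result compares different models.

\begin{Theorem}\label{restriction}
Let $M\prec N$ be $o$-minimal and let $G$ be a definably amenable group defined over $M$. Restriction of types carries each minimal $G(N)$-subflow of $S_{G}(N)$ onto a minimal $G(M)$-subflow of $S_{G}(M)$.
\end{Theorem}

The proof of Theorem \ref{example} in \cite{PY} constructs a complete type and axiomatizes it using the polynomial growth of semialgebraic functions. It then applies a description of the almost periodic types, obtained from the semigroup structure on the type space, and reaches the saturated model through a restriction lemma. We keep two ideas from that proof: the circle coordinate is made small in terms of the slope of the plane coordinate, and weak genericity is witnessed by the product of an arc and a sector. The other steps can be dropped. A partial type suffices, and almost periodicity fails because a set of return times lies in a subgroup of infinite index. The argument uses only the elementary Lemma \ref{basic}, so Section 3 can be read directly after it.

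For Theorems \ref{global} and \ref{local}, the proofs in \cite{PY} use weak orthogonality in the global case. In the local case they use the semigroup structure and the extra hypothesis $G=C\times H$. Yao and Zhang \cite{YZ} removed that hypothesis, using $f$-generic types and distality. They also extended the positive results and the example to further groups, including $p$-adic ones, which we do not treat. Our proof for $\dim H=1$ bounds the number of minimal subflows without describing their points: three of them would give a coset of $H$ with three ends. Simon \cite{Simon} proved Theorem \ref{restriction} in all $NIP$ theories by way of generic compact domination. The $o$-minimal case takes only a paragraph here.

The rest of this section fixes notation and states everything that we quote. We write $\bar M$ for a monster model in which $M$ and $N$ are small, even when $M$ is itself saturated.

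\subsection{Topological dynamics}

Let $G$ be a group definable in an arbitrary structure $M$. A set $X\subseteq G(M)$ is {\em generic} if finitely many of its left translates cover $G(M)$. It is {\em thick} if its complement is not generic, that is, if for every finite $F\subseteq G(M)$ there is $u\in G(M)$ with $Fu\subseteq X$. It is {\em weakly generic} if some finite union of its left translates is thick. A type is weakly generic if all the definable sets in it are.

A {\em subflow} of $S_{G}(M)$ is a nonempty closed $G(M)$-invariant subset. Every subflow contains a minimal one, and distinct minimal subflows are disjoint. For definable $X\subseteq G(M)$, let $[X]$ be the corresponding clopen subset of $S_{G}(M)$. For $p\in S_{G}(M)$, the set of return times is
$$d_{p}(X)=\{g\in G(M): X\in gp\}.$$
The following lemma is standard; part (ii) is from \cite{Newelski}.

\begin{Lemma}\label{basic}
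Let $X\subseteq G(M)$ be definable.
\begin{enumerate}
\item[(i)] $X$ is thick iff $[X]$ contains a minimal subflow.
\item[(ii)] $X$ is weakly generic iff $[X]$ meets a minimal subflow. Hence the weakly generic types form the closure of the set of almost periodic types.
\item[(iii)] If $[X]$ meets a minimal subflow $\cM$ and $p\in\cM$, then $d_{p}(X)$ is generic.
\end{enumerate}
\end{Lemma}
\begin{proof}
Thickness says that the left translates of $X$ have the finite intersection property. By compactness this means that the closed invariant set $\bigcap_{g}g[X]$ is nonempty, which gives (i). So if a finite union of translates of $X$ is thick, then some translate of $[X]$, and hence $[X]$ itself, meets a minimal subflow.

Conversely, suppose that $[X]$ meets a minimal subflow $\cM$. The translates of $[X]$ cover $\cM$ by minimality, so $\cM\subseteq g_{1}[X]\cup\dots\cup g_{k}[X]$ for some $g_{1},\dots,g_{k}$. By (i), $X$ is weakly generic. Moreover, for $p\in\cM$ and $g\in G(M)$ we have $gp\in g_{j}[X]$ for some $j$, that is, $g\in g_{j}d_{p}(X)$.
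\end{proof}

\subsection{Externally definable sets}

A subset of $M^{n}$ is {\em externally definable} if it has the form $Y\cap M^{n}$ with $Y$ definable in $\bar M$.

\begin{Fact}[\cite{BP}, \cite{Shelah}]\label{QE}
If $M$ is $o$-minimal, then every set definable in $M^{ext}$ is externally definable in $M$. In particular, externally definable sets are closed under images by $M$-definable maps.
\end{Fact}

\begin{Lemma}\label{return}
Let $M$ be $o$-minimal and let $M_{0}$ be $M$ or $M^{ext}$. If $p\in S_{G}(M_{0})$ and $X\subseteq G(M)$ is definable in $M_{0}$, then $d_{p}(X)$ is externally definable in $M$.
\end{Lemma}
\begin{proof}
Write $X=Y\cap G(M)$ with $Y\subseteq G(\bar M)$ definable. The conditions ``$ga\in Y$'' for $g\in d_{p}(X)$ and ``$ga\notin Y$'' for $g\in G(M)\setminus d_{p}(X)$ are finitely satisfiable in $G(M)$, since each defines there a member of $p$. If $a\in G(\bar M)$ satisfies them all, then $d_{p}(X)=Ya^{-1}\cap G(M)$.
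\end{proof}

\subsection{$o$-minimality}

Now let $M$ be $o$-minimal and $G$ a group defined over $M$. Recall that $G$ is {\em definably amenable} if its definable subsets carry a left invariant finitely additive probability measure. We need the following structural facts, which also underlie \cite{PY}. The subgroups and orders in them are defined over $M$.

\begin{Fact}\label{structure}
\begin{enumerate}
\item[(i)] {\rm(\cite{CP}, Propositions 2.1 and 4.6)} If $G$ is definably amenable, it has a definable normal torsion-free subgroup $H$ such that $C=G/H$ is definably compact.
\item[(ii)] {\rm(\cite{CP}, Proposition 2.1)} A torsion-free definable group $H$ has a definable series $1=H_{0}\lhd H_{1}\lhd\dots\lhd H_{m}=H$ with one-dimensional torsion-free quotients.
\item[(iii)] {\rm(\cite{Razenj}, \cite{Strzebonski})} A one-dimensional torsion-free definable group $A$ is abelian. It has a definable translation-invariant linear order in which every definable subset of $A(\bar M)$ is a finite union of points and intervals.
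\end{enumerate}
\end{Fact}

Part (i) is usually stated for definably connected groups. In general, take for $H$ the largest normal definable torsion-free subgroup of the definably amenable group $G^{0}$. It is invariant under definable automorphisms of $G^{0}$, hence normal in $G$. By (iii), every externally definable subset of $A(M)$ is a finite union of convex sets.

\begin{Fact}[\cite{HPP}, Theorem 8.1 and 4.2--4.5]\label{fsg}
Let $C$ be a definably compact group defined over $M$. There is a type $v\in S_{C}(\bar M)$ all of whose left and right translates are finitely satisfiable in $M$.
\end{Fact}

Thus every set in a translate of $v$ meets $C(M)$, and every $\bar M$-definable set containing $C(M)$ belongs to all translates of $v$.

\section{Global and local cases}

This section proves Theorems \ref{global} and \ref{local} together. Fix an $o$-minimal $M$ and a definably amenable $G$ defined over $M$, with $H$, $C$, $\pi$ and $v$ as above. Let $M_{0}$ be either $M$ or $M^{ext}$.

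The first lemma is known (see \cite{CPS} and Lemma 1.21 of \cite{PY}). We include a direct proof.

\begin{Lemma}\label{fixed}
$H(M)$ fixes every point of every minimal subflow $\cM$ of $S_{G}(M_{0})$.
\end{Lemma}
\begin{proof}
Take the series $(H_{i})$ of Fact \ref{structure}(ii). We show by induction that $H_{i}(M)$ fixes some point of $\cM$, the case $i=0$ being trivial.

Suppose that $H_{i}(M)$ fixes $p\in\cM$. Then $tp$ is well defined for $t$ in the ordered group $A=H_{i+1}(M)/H_{i}(M)$. For each $X$ definable in $M_{0}$, the set $\{t\in A:X\in tp\}$ is externally definable by Lemma \ref{return} and Fact \ref{QE}. Being a finite union of convex sets, it contains or avoids a final segment of $A$. Hence $p'=\lim_{t\to+\infty}tp$ exists, and it lies in $\cM$. If $h\in H_{i+1}(M)$ has image $s$ in $A$, then $hp'=\lim_{t\to+\infty}(s+t)p=p'$. This completes the induction.

So $H(M)$ has fixed points in $\cM$. As $H$ is normal they form a subflow, which must be all of $\cM$.
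\end{proof}

The next lemma is a variant of the compactness argument in Remark 4.4 of \cite{HPP}. For a set $D$ of pairs, write $D(h)=\{c:(c,h)\in D\}$.

\begin{Lemma}\label{finite}
Let $D_{1},D_{2},D_{3}\subseteq C(M)\times H(M)$ be externally definable, with $D_{i}(h)$ thick in $C(M)$ for all $i$ and all $h\in H(M)$. Then there is a finite $F\subseteq C(M)$ which meets $\bigcap_{i}D_{i}(h)$ for every $h\in H(M)$.
\end{Lemma}
\begin{proof}
Let $D_{i}$ be the trace of the definable set $\bar D_{i}\subseteq C(\bar M)\times H(\bar M)$. If there is no such $F$, then the conditions
$$C(M)u_{i}\subseteq\bar D_{i}(h)\quad(i=1,2,3),\qquad C(M)\cap\bigcap_{i}\bar D_{i}(h)=\emptyset$$
on $h,u_{1},u_{2},u_{3}$ are finitely satisfiable. Indeed, given a finite part $F$ of $C(M)$, choose $h\in H(M)$ for which $F$ fails, and then choose the $u_{i}$ by thickness.

Realize these conditions in $\bar M$. The set $\bar D_{i}(h)u_{i}^{-1}$ contains $C(M)$, so it belongs to $vu_{i}^{-1}$, and therefore $\bar D_{i}(h)\in v$. Then $\bigcap_{i}\bar D_{i}(h)$ is in $v$ and so meets $C(M)$, a contradiction.
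\end{proof}

\begin{Proposition}\label{two}
If $\dim H\leq 1$, then $S_{G}(M_{0})$ has at most two minimal subflows.
\end{Proposition}
\begin{proof}
Suppose that $\cM_{1},\cM_{2},\cM_{3}$ are distinct minimal subflows. They are closed and pairwise disjoint, so there are pairwise disjoint sets $X_{i}$, definable in $M_{0}$, with $\cM_{i}\subseteq[X_{i}]$. For $h\in H(M)$ put
$$D_{i}(h)=\pi(X_{i}\cap h^{-1}X_{i}).$$
Since $\cM_{i}\subseteq[X_{i}\cap h^{-1}X_{i}]$, the set $X_{i}\cap h^{-1}X_{i}$ is thick in $G(M)$, and so its image $D_{i}(h)$ is thick in $C(M)$. The relations $D_{i}$ are externally definable by Fact \ref{QE}. Let $F$ be given by Lemma \ref{finite}.

If $H$ is trivial, we have found a common point of the $X_{i}$, which is absurd. Otherwise $H(M)$ is an ordered abelian group. As $F$ is finite, one $c\in F$ lies in $\bigcap_{i}D_{i}(h)$ for arbitrarily large $h\in H(M)$. Choose $g\in G(M)$ with $\pi(g)=c$, and let
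$$I_{i}=\{t\in H(M):tg\in X_{i}\}.$$
Each $I_{i}$ contains pairs of points with arbitrarily large difference $h$, so it is unbounded. It is also a finite union of convex sets, so it contains an initial or a final segment of $H(M)$. Two of the three sets contain segments of the same kind, contradicting their disjointness.
\end{proof}

\begin{proof}[Proof of Theorems \ref{global} and \ref{local}]
By Lemma \ref{basic}(ii), it is enough to show that the almost periodic types form a closed subset of $S_{G}(M_{0})$. If $G=H$, they are exactly the fixed points of $G(M)$, by Lemma \ref{fixed}. If $\dim H\leq 1$, they form the union of at most two minimal subflows, by Proposition \ref{two}. In both cases the set is closed.
\end{proof}

\section{The example}

We now prove Theorem \ref{example}. Let $M$ be an expansion of a real closed field, and view $S^{1}$ as the group of elements of absolute value $1$ in $M(\sqrt{-1})$. The group law on $G(M)=S^{1}\times M^{2}$ is
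$$(w,r,s)(z,x,y)=(wz,\,r+x,\,s+y).$$
An element of $M$ or $\bar M$ is called {\em infinitesimal} if its absolute value is below every positive rational. For each integer $n\geq 1$ and each $b\geq 0$ in $M$, let
$$X_{n,b}=\{(z,x,y)\in G(M):\ x>b\ \text{ and }\ |z-1|<y/x<1/n\}.$$

\begin{Lemma}\label{wg}
Some weakly generic type $p\in S_{G}(M)$ contains every $X_{n,b}$.
\end{Lemma}
\begin{proof}
The set $X_{n,b}$ contains the product of the arc and the sector
$$U=\Big\{z\in S^{1}:|z-1|<\frac{1}{2n}\Big\},\qquad V=\Big\{(x,y):x>b,\ \frac{1}{2n}<\frac{y}{x}<\frac{1}{n}\Big\}.$$
Finitely many rotations of $U$ cover $S^{1}$. This is clear over $\R$, and for a fixed number of rotations it is a first order statement, so it holds in $M$. Hence $S^{1}\times V$ is a finite union of translates of $U\times V$.

For any $(r,s)\in M^{2}$, the point $(r+3nt,\,s+2t)$ lies in $V$ for all sufficiently large $t\in M$. So every finite subset of $M^{2}$ can be translated into $V$, and $S^{1}\times V$ is thick. Thus $X_{n,b}$ is weakly generic.

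By Lemma \ref{basic}(ii), each $[X_{n,b}]$ meets the closed set of weakly generic types. The sets $X_{n,b}$ decrease as $n$ and $b$ increase, so compactness gives $p$.
\end{proof}

\begin{Lemma}\label{notap}
No type $p\in S_{G}(M)$ containing every $X_{n,b}$ is almost periodic.
\end{Lemma}
\begin{proof}
Let $(z,x,y)$ realize $p$. Then $x>M$, and $|z-1|<y/x$ with $y/x$ infinitesimal. Take any $(w,r,s)\in d_{p}(X_{1,0})$, so that $|wz-1|<(y+s)/(x+r)$. Then
$$|w-1|=|wz-z|\leq|wz-1|+|z-1|<\frac{y/x+s/x}{1+r/x}+\frac{y}{x}.$$
The right hand side is infinitesimal, because $y/x$, $r/x$ and $s/x$ are. Hence $d_{p}(X_{1,0})\subseteq\mu\times M^{2}$, where
$$\mu=\{w\in S^{1}:|w-1|\text{ is infinitesimal}\}.$$
Now $\mu$ is a subgroup of infinite index in $S^{1}$, since distinct roots of unity lie in distinct cosets. So $d_{p}(X_{1,0})$ is not generic, although $X_{1,0}\in p$. By Lemma \ref{basic}(iii), $p$ is not almost periodic.
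\end{proof}

Lemmas \ref{wg} and \ref{notap} prove Theorem \ref{example}. In particular they cover $M=\R$ and every saturated real closed field at once.

\section{Restrictions of minimal flows}

Finally we prove Theorem \ref{restriction}, keeping the notation of Section 2. The passage from $C(N)$ to $C(M)$ below comes from \cite{Pillay} and Lemma 5.3 of \cite{PY}. We apply it to the stronger statement that Simon \cite{Simon} uses in the $NIP$ case.

\begin{Proposition}\label{dense}
Let $M\prec N$ and let $\cM$ be a minimal $G(N)$-subflow of $S_{G}(N)$. Then every $G(M)$-orbit in $\cM$ is dense in $\cM$.
\end{Proposition}
\begin{proof}
Let $q\in\cM$, and let $X\subseteq G(N)$ be definable in $N$ with $[X]\cap\cM\neq\emptyset$. We must show that $R=d_{q}(X)$ meets $G(M)$.

By Lemmas \ref{basic}(iii), \ref{return} and \ref{fixed}, applied over $N$, the set $R$ is generic in $G(N)$, externally definable in $N$, and a union of cosets of $H(N)$. Write $\pi(R)=Y\cap C(N)$ with $Y\subseteq C(\bar M)$ definable. Some finite union $c_{1}Y\cup\dots\cup c_{k}Y$ contains $C(N)$, hence contains $C(M)$, hence belongs to $v$. Therefore $Y\in c_{j}^{-1}v$ for some $j$, and so $Y$ contains a point $c\in C(M)$. Any $g\in G(M)$ with $\pi(g)=c$ lies in $R$.
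\end{proof}

\begin{proof}[Proof of Theorem \ref{restriction}]
The restriction map $S_{G}(N)\to S_{G}(M)$ is continuous and commutes with $G(M)$. So it sends a minimal $G(N)$-subflow onto a $G(M)$-subflow, in which every orbit is dense by Proposition \ref{dense}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} Y. Baisalov and B. Poizat, Paires de structures o-minimales, J. Symbolic Logic 63 (1998), 570--578.

\bibitem{CPS} A. Chernikov, A. Pillay and P. Simon, External definability and groups in NIP theories, J. London Math. Soc. 90 (2014), 213--240.

\bibitem{CS} A. Chernikov and P. Simon, Definably amenable NIP groups, J. Amer. Math. Soc. 31 (2018), 609--641.

\bibitem{CP} A. Conversano and A. Pillay, Connected components of definable groups and $o$-minimality I, Adv. Math. 231 (2012), 605--623.

\bibitem{HPP} E. Hrushovski, Y. Peterzil and A. Pillay, Groups, measures, and the NIP, J. Amer. Math. Soc. 21 (2008), 563--596.

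\bibitem{Newelski} L. Newelski, Topological dynamics of definable group actions, J. Symbolic Logic 74 (2009), 50--72.

\bibitem{NP} L. Newelski and M. Petrykowski, Weak generic types and coverings of groups I, Fund. Math. 191 (2006), 201--225.

\bibitem{Pillay} A. Pillay, Topological dynamics and definable groups, J. Symbolic Logic 78 (2013), 657--666.

\bibitem{PY} A. Pillay and N. Yao, On minimal flows, definably amenable groups, and $o$-minimality, Adv. Math. 290 (2016), 483--502. Numbering follows arXiv:1504.00875.

\bibitem{Razenj} V. Razenj, One-dimensional groups over an $o$-minimal structure, Ann. Pure Appl. Logic 53 (1991), 269--277.

\bibitem{Shelah} S. Shelah, Dependent first order theories, continued, Israel J. Math. 173 (2009), 1--60.

\bibitem{Simon} P. Simon, VC-sets and generic compact domination, Israel J. Math. 218 (2017), 27--41.

\bibitem{Strzebonski} A. Strzebonski, One dimensional groups definable in $o$-minimal structures, J. Pure Appl. Algebra 96 (1994), 203--214.

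\bibitem{YZ} N. Yao and Z. Zhang, On minimal flows and definable amenability in some distal NIP theories, Ann. Pure Appl. Logic 174 (2023); arXiv:2209.08495.

\end{thebibliography}
\end{document}
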